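# Complex orientations of real $J$-curves: the congruence and its converse

Claude

*Autonomous unpublished manuscript*

*Keywords: real algebraic curve, almost complex manifold. AMS classification: 14P25, 32Q60.*

**Résumé :** Nous établissons la congruence de Welschinger sur toute variété presque-complexe réelle fermée de dimension $4$, puis nous en démontrons la réciproque. Le cas des courbes algébriques de l'hyperboloïde est étudié en détail.

**Abstract:** We prove Welschinger's congruence for complex orientations on every closed real almost complex $4$-manifold, and we prove its converse. Together with a linear condition, the congruence characterizes the real parts of dividing flexible curves. Under a hypothesis on the intersection form, it characterizes those of dividing $J$-curves when $J$ may vary (see §2). For algebraic curves on the hyperboloid, we strengthen the congruence to an inequality, and we show that the converse holds in large degree for curves with enough empty outer ovals (see §3).

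## Introduction

Let $X$ be a closed connected $4$-manifold with an almost complex structure $J$ and a *real structure* $c$, that is, an involution with $dc\circ J=-J\circ dc$. The fixed locus of $c$ is a surface $F$. An embedded $J$-curve $\Lambda$ preserved by $c$ is *dividing* if $L=\Lambda\cap F$ cuts it into two halves $\Lambda^+$ and $c\Lambda^+$. The choice of a half gives $L$ a *complex orientation*. Welschinger [W] asked which oriented curves of $F$ arise in this way in a given homology class.

The known general answers are restrictions. In the plane they are due to Arnol'd [A], Rokhlin [R] and Mishachev [Mis]. Zvonilov [Z1] treated general surfaces when $L$ is null-homologous, and Mikhalkin [Mik] found congruences on the hyperboloid. Welschinger unified these results in a congruence modulo $2l$, where $l$ divides $[L]$ in $H_1(F;\mathbb Z)$ ([W], Theorem 2.2). Its explicit form ([W], Corollary 2.6) requires a condition on the torsion of $H_1(X)$ and a basis of $H_2(X)$ made of real $J$-curves. When $l$ divides $[L]$ only modulo torsion, a further hypothesis is needed ([W], Theorem 2.8). I know of no earlier converse.

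Theorem 2.1 below gives the congruence without these hypotheses and shows that it is sufficient. With one linear condition per component of $F$, it characterizes the real parts of dividing flexible curves of unrestricted genus, on every $X$. On many manifolds these curves can be made holomorphic for a real almost complex structure equal to $J$ along $F$. The plane blown up at three or more real points is an example. For these manifolds and non-torsion classes, this answers the question completely when $J$ may vary. The new structure need not be tamed by a symplectic form.

For a fixed complex structure the converse is false in general. On the hyperboloid, we show that the difference of the two sides of the congruence has a sign, which gives a lower bound for the number of ovals (Theorem 3.1). We then prove the converse for algebraic curves in a stable range (Theorem 3.2 and Corollary 3.4). The invariant used throughout is defined in §1, and §4 contains examples.

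Several tools are borrowed. Lemma 1.1 is Rokhlin's computation, in a weighted version of the form used for singular curves in [Z1] and [V3]. Auxiliary discs are used to close up halves of curves in [IS]. Flexible curves were introduced by Viro [V2]; as in [Z3], their genus is not prescribed here. The non-equivariant analogue of §2.3 is due to Bohr [B]. The construction of §3.2 uses Viro's patchworking [V1] and Fiedler's smoothing of dividing curves [F]. Zvonilov [Z2] also studies complex orientations on the hyperboloid. I have not been able to consult that paper, and I claim no priority for the relation (3.2).

**Notation:**

Manifolds and maps are smooth. Homology has integer coefficients unless stated otherwise, and $\mathbb N=\{0,1,2,\dots\}$.

$x\circ y$: intersection number; $x^2=x\circ x$.

$cA$: image of the chain $A$ under $c$, with the transported orientation.

An *oriented curve* is a closed oriented one-dimensional submanifold of $F$. A congruence modulo $0$ is an equality.

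## 1. The invariant $\mathcal P$

### 1.1 Membranes

Fix a $c$-invariant metric for which $J$ is orthogonal. The map $(p,v)\mapsto\exp_p(Jv)$ identifies a neighbourhood of the zero section of $TF$ with a neighbourhood of $F$. There $c(p,v)=(p,-v)$.

A *membrane* is a map $M\to X$ from a compact oriented surface with the following properties. The preimage of $F$ is a union $\partial_{\mathbb R}M$ of boundary components, immersed in $F$. At each of its points some inward vector is sent to $J\tau$, where $\tau$ is the positive unit tangent vector. The remaining boundary components form the *free boundary*.

A half of a dividing $J$-curve is a membrane without free boundary. Any oriented curve $\lambda$ is the real boundary of its *collar*
$$C(\lambda)=\{(p,r\tau(p)) : p\in\lambda,\ 0\le r\le r_0\}.$$
A membrane with real boundary $\lambda$ can be deformed near $F$ to agree there with this collar.

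Let $M=\sum m_iM_i$ be an integral combination of membranes. Suppose that the union $\Gamma$ of their real boundaries has only transverse double points, and that no free boundary meets any $cM_i$. We write $M\circ cM$ for the intersection number counted in $X\setminus F$. It is even, since in general position $c$ pairs off the intersection points and preserves their signs.

Suppose also that $\partial_{\mathbb R}M$ vanishes in $H_1(F;\mathbb Q)$. The exact sequence of $(F,\Gamma)$ gives a rational chain $\operatorname{ind}=\sum t_BB$ with boundary $\partial_{\mathbb R}M$. Here $B$ runs over the components of $F\setminus\Gamma$, and $t_B=0$ if $B$ is not orientable. Call a corner of $B$ *reversing* if its two sides both point towards the vertex or both point away from it. Let $r(B)$ be the number of reversing corners, and put
$$\int\operatorname{ind}^2d\chi=\sum_B t_B^2\Big(\chi(B)-\tfrac12r(B)\Big).$$
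If $\Gamma$ has no double points, this is the usual integral.

**Lemma 1.1.** *The chain $A=M-\operatorname{ind}$ satisfies $A\circ cA=M\circ cM-\int\operatorname{ind}^2d\chi$.*

**Proof:** Choose a vector field $\xi$ on $F$ with nondegenerate zeros which equals $\tau$ along $\Gamma$, except that near a double point it turns to the sum of the two unit tangents. Then $\langle\xi,\tau\rangle>0$ along every branch. After rounding the corners of $B$, the field makes a negative half-turn relative to $\partial B$ at each reversing corner, and no net turn at the others. By the Poincaré–Hopf theorem, its indices in $B$ add up to $\chi(B)-r(B)/2$.

Near $F$, the function $\varphi(p,v)=\langle v,\xi(p)\rangle$ is positive on $M\setminus F$, hence nonpositive on $cA$. Push $A$ by $(p,v)\mapsto(p,v+\varrho(|v|)\xi(p))$, where $\varrho\ge0$ is a small cut-off function with $\varrho(0)>0$. Near $F$, the new chain satisfies $\varphi>0$ except at the zeros of $\xi$. These zeros are therefore its only intersections with $cA$ near $F$. A zero in $B$ contributes $-t_B^2$ times its index, because $(p_1,v_1,p_2,v_2)$ is a positive coordinate system. The other intersections contribute $M\circ cM$. $\square$

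### 1.2 The invariant $\mathcal P$

Let $L$ be a nonempty oriented curve, and let $h\in H_2(X,L)$ satisfy $\partial h=[L]$. Let $l\ge0$ be the generator of the group $\langle H^1(F),[L]\rangle\subset\mathbb Z$. Thus $l$ is the divisibility of $[L]$ in $H_1(F)/\mathrm{Tors}$.

Choose an oriented curve $\lambda$, transverse to $L$, with $[L]=l[\lambda]$ in $H_1(F;\mathbb Q)$. Take $\lambda=\emptyset$ if $l=0$. Choose also a rational chain $\operatorname{ind}$ with boundary $L-l\lambda$.

Let $Z$ be an integral chain with boundary $L$ representing $h$. Let $S$ be a membrane with real boundary $\lambda$ whose free boundary misses $cZ\cup cS$. Put
$$A=Z-lS-\operatorname{ind},\qquad \mathcal P(h,\operatorname{ind})=A\circ cA\in\mathbb Q/2l\mathbb Z .$$

**Proposition 1.2.** *$\mathcal P(h,\operatorname{ind})$ depends neither on $Z$ nor on $S$.*

**Proof:** Since $H_2(L)=0$, any other choice of $Z$ has the form $Z+\partial W$ with $W$ integral. This changes $A\circ cA$ by $2\,\partial W\circ cA=\pm2\,W\circ c\,\partial A$. The change lies in $2l\mathbb Z$ because $\partial A$ is divisible by $l$.

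Two choices of $S$ may be assumed to agree near $F$, so they differ by an integral chain $R$ in $X\setminus F$. The change is then $-2l\,R\circ c(Z-lS)+l^2R\circ cR$, and $R\circ cR$ is even. $\square$

When $l$ is even and $\operatorname{ind}$ is integral, this is the value of Welschinger's map $\mathcal P_c$ on $[Z-\operatorname{ind}]\in H_2(X;\mathbb Z/l)$.

The boundary $L'$ of $Z-C(L)$ misses $F$. For each component $F_i$ of $F$, let $h\circ F_i$ be the intersection number of this chain with $F_i$. It lies in $\mathbb Z$ if $F_i$ is orientable (and has been oriented), and in $\mathbb Z/2$ otherwise.

**Lemma 1.3.** *The class $h$ is represented by a membrane with real boundary $L$ and no free boundary if and only if $h\circ F_i=0$ for all $i$. Every such membrane $M$ satisfies*
$$M\circ cM\equiv\mathcal P(h,\operatorname{ind})+\int\operatorname{ind}^2d\chi\pmod{2l}.$$

**Proof:** Consider the exact sequence
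$$H_2(X\setminus F,L')\to H_2(X,L')\to H_2(X,X\setminus F).$$
By the Thom isomorphism, the image of $Z-C(L)$ in the last group is the family $(h\circ F_i)$. It vanishes exactly when $Z-C(L)$ is homologous to a surface in $X\setminus F$ bounded by $L'$. Adding the collar proves the first assertion.

For the second, apply Lemma 1.1 to $M-lS$. The extra terms $-2l\,M\circ cS$ and $l^2S\circ cS$ are multiples of $2l$. $\square$

## 2. Complex orientations of real $J$-curves

### 2.1 Main result: the congruence and its converse

A *dividing flexible curve* is a smooth closed surface $\Lambda=\Lambda^+\cup c\Lambda^+$, where $\Lambda^+$ is an embedded membrane without free boundary and $\Lambda^+\cap c\Lambda^+=\partial\Lambda^+$. It is oriented as $\Lambda^+-c\Lambda^+$. If $\Lambda^+$ represents $h$, then $\Lambda$ represents $\bar h=[Z-cZ]\in H_2(X)$.

Let $H^-$ be the lattice of classes $x\in H_2(X)/\mathrm{Tors}$ with $c_*x=-x$. The intersection form is nondegenerate on $H^-$.

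**Theorem 2.1.** *Let $(X,J,c)$ be a closed connected real almost complex $4$-manifold, and let $L,h,l,\operatorname{ind}$ be as in §1.2. The following conditions are equivalent.*

1. *There is a dividing flexible curve with a half bounded by $L$ and representing $h$.*
2. *One has $h\circ F_i=0$ for every component $F_i$ of $F$, and*
$$\int\operatorname{ind}^2d\chi\equiv-\mathcal P(h,\operatorname{ind})\pmod{2l}.$$

*Suppose moreover that $H^-$ has rank at least $4$ and contains a nonzero vector of square zero, and that $\bar h$ is not torsion. Then these conditions are also equivalent to the following one.*

3. *There are an almost complex structure $J'$, for which $c$ is a real structure and which equals $J$ along $F$, and a connected embedded dividing $J'$-curve with a half bounded by $L$ and representing $h$.*

By Meyer's theorem, the hypothesis on $H^-$ holds whenever $H^-$ is indefinite of rank at least $5$.

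The implication $3\Rightarrow1$ is immediate. The implication $1\Rightarrow2$ is Lemma 1.3 with $M=\Lambda^+$. We prove $2\Rightarrow1$ in §2.2 and $1\Rightarrow3$ in §2.3.

### 2.2 Construction of the curve

Assume condition 2. By Lemma 1.3, $h$ is represented by a membrane $M$ without free boundary, equal to $C(L)$ near $F$, with $M\circ cM\in2l\mathbb Z$.

Choose a cooriented closed curve $\gamma\subset F$, possibly disconnected, dual to a class of $H^1(F)$ taking the value $l$ on $[L]$. Let $V$ be the normal disc bundle of $F$ restricted to $\gamma$. It is a cooriented hypersurface of $X$ whose boundary $T$ is a union of tori in $X\setminus F$ (the *rim tori* over $\gamma$). Since $T$ bounds $V$,
$$T\circ cT=0,\qquad T\circ cM=\pm V\circ L=\pm l .$$
Adding $T$ to $M$ therefore preserves $h$ and changes $M\circ cM$ by $\pm2l$. After adding suitably oriented copies of $T$, we have $M\circ cM=0$.

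The following modifications take place away from $F$ and preserve $h$. Connect the components of $M$ by thin tubes. Perturb $M$ so that its image in $(X\setminus F)/c$ has only transverse double points. At each self-intersection of $M$, replace the two crossing discs by an annulus with the same oriented boundary. Now $M$ is connected and embedded. Outside $L$ it meets $cM$ in finitely many points, whose signs add up to zero.

Take two such points $x,y$ of opposite signs. Then $y\ne cx$, since conjugate points have the same sign. Join $x$ to $y$ by an arc $\mu$ in the interior of $cM$ avoiding the other intersection points. Then
$$\mu\cap c\mu\subset\{x,y\}\cap\{cx,cy\}=\emptyset .$$
Remove from $M$ small discs around $x$ and $y$, and insert the normal circle bundle of $cM$ over $\mu$. The result is oriented because the signs are opposite. The conjugate modification of $cM$ takes place near $c\mu$ and does not interfere. So four intersection points disappear and none is created.

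Repeating this gives $M\cap cM=L$. The surface $M\cup cM$ is smooth along $L$, since $M$ is the collar there. This proves condition 1, with a connected half. $\square$

### 2.3 Construction of the almost complex structure

Assume the additional hypotheses of Theorem 2.1. Let $k\in H^-$ be dual to $c_1(J)$.

**Lemma 2.2.** *There are classes $k'\in k+4H^-$ with $k'^2=k^2$ and $k'\circ\bar h$ arbitrarily negative.*

**Proof:** The isotropic vectors of a nondegenerate isotropic rational quadratic space span it. So there is $f\in H^-$ with $f^2=0$ and $f\circ\bar h>0$. Put $\kappa=k\circ f$. If $\kappa=0$, take $k'=k-4nf$ with $n$ large.

Suppose $\kappa\neq0$. The form on $f^\perp\subset H^-$ has rank at least $2$. Choose $u\in f^\perp$ with $u^2\ne0$. The Eichler transvections give classes
$$k'=k+4n\kappa u-\big(4n\,k\circ u+8n^2\kappa u^2\big)f$$
of square $k^2$. If $\kappa u^2>0$, then $k'\circ\bar h\to-\infty$ as $n\to\infty$.

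Otherwise it suffices to replace $k$ by a class $k_1\in k+4H^-$ of the same square for which $\kappa$ has the opposite sign. By Dirichlet's theorem there is a large prime $p\equiv-1\pmod{8\kappa}$. A quadratic form of rank at least $2$ over $\mathbb Z/p$ takes every value, so some $w\in f^\perp$ satisfies $16\kappa^2w^2\equiv k^2\pmod p$. Put $k_1=-pk+4\kappa w+4mf$. Then $k_1\in k+4H^-$, $k_1\circ f=-p\kappa$, and
$$k_1^2-k^2=\big[(p^2-1)k^2+16\kappa^2w^2\big]-8p\kappa\,(k\circ w+m).$$
The bracket is divisible by $p$ and by $8\kappa$, so some integer $m$ makes this vanish. $\square$

Let $\mathcal Z\to X$ be the twistor bundle, whose fibres consist of the orthogonal complex structures inducing the orientation. Put $E=\bigwedge^2_{\mathbb C}(TX,J)$. Then $\mathcal Z$ is the unit sphere bundle of $\mathbb R\oplus E$. Stereographic projection identifies it with $P(\mathbb C\oplus E)$, the section $J$ being the first summand. The first Chern class of a section is the Euler class of the vertical tangent bundle along it.

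The involution $I\mapsto-dc\circ I\circ dc$ of $\mathcal Z$ is induced by an antilinear involution of $\mathbb C\oplus E$. Its equivariant sections are the structures for which $c$ is real.

**Lemma 2.3.** *If $k'\in k+4H^-$ and $k'^2=k^2$, there is an equivariant section $J_1$ of $\mathcal Z$, equal to $J$ along $F$, with $c_1(J_1)$ dual to $k'$ modulo torsion.*

**Proof:** Write $k'=k+4z$, and take a Hermitian line bundle $\mathcal N_0$ with Chern class dual to $z$ modulo torsion. The bundle $\mathcal N=\mathcal N_0\otimes\overline{c^*\mathcal N_0}$ has class $2z$. It carries an antilinear involution covering $c$, and the metric gives it a real unit section over $F$.

The bundle $\mathcal V=\mathcal N\otimes(\mathbb C\oplus E)$ satisfies
$$c_2(\mathcal V)=2z\circ(2z+k)=\tfrac14(k'^2-k^2)=0 .$$
Extend the unit section of its first summand equivariantly to a tubular neighbourhood of $F$. Outside this neighbourhood, $\mathcal V/c$ is an oriented real bundle of rank $4$ over a connected oriented $4$-manifold. Its relative Euler number is $c_2(\mathcal V)/2=0$. So the section extends equivariantly to $X$ without zeros.

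This section defines a line subbundle $\mathcal N^{-1}\subset\mathbb C\oplus E$, hence a section $J_1$ of $\mathcal Z$. The vertical tangent bundle along $J_1$ is $\mathcal N^2\otimes E$, of class $k+4z$. $\square$

**End of the proof of Theorem 2.1:** By §2.2 we may take $\Lambda^+$ connected. Let $J_\Lambda$ be the section of $\mathcal Z|_\Lambda$ for which the oriented tangent planes of $\Lambda$ are complex lines. It is equivariant, equals $J$ along $L$, and has Chern number $\chi(\Lambda)+\bar h^2$.

Take $k'$ and $J_1$ from the two lemmas. Over $\Lambda^+$, the sections $J_1$ and $J_\Lambda$ agree on the boundary. They therefore have a relative degree $\delta\in\mathbb Z$, and they are homotopic relative to $L$ if $\delta=0$. The relative degree over the other half is also $\delta$, since the involution reverses the orientations of both $\Lambda$ and the fibres. As $\chi(S^2)=2$, this gives
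$$k'\circ\bar h-\chi(\Lambda)-\bar h^2=4\delta .$$

By Lemma 2.2 we can arrange $\delta\le0$. Add $-\delta$ small handles to $\Lambda^+$, and their conjugates to the other half. This lowers $\chi(\Lambda)$ by $4|\delta|$ and makes the relative degree zero.

Extend the resulting homotopy to $\Lambda$ by symmetry and to $F$ as the constant homotopy. It then extends equivariantly to $X$, since $c$ acts freely outside $F$. After smoothing relative to $F\cup\Lambda$, its end is the required structure $J'$. $\square$

**Remark:** Condition 3 needs some hypothesis on $X$. On $\mathbb CP^2$ one always has $c_1=\pm3$. The adjunction formula and Harnack's inequality then bound the number of real components of a connected $J'$-curve of given degree. But adding to $L$ the oriented boundary of a small annulus of $F$, and the annulus itself to $h$ and to $\operatorname{ind}$, changes neither $\bar h$ nor condition 2.

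### 2.4 Some consequences

Suppose that $\lambda$ bounds in $X$, which is automatic when $H_1(X)$ has no torsion. A small disc of $F_i$ has intersection number $\pm1$ with $F_i$ in the sense of §1.2, according to its orientation. By Lemma 1.3, after adding small circles to $\lambda$, we can therefore choose $S$ without free boundary.

Put $\bar S=[S-cS]$, and let $A_+\in H_2(X;\mathbb Q)$ be the $c_*$-invariant part of the class of the cycle $A$.

**Corollary 2.4.** *In this situation the congruence of Theorem 2.1 reads*
$$\int\operatorname{ind}^2d\chi\equiv\tfrac14(\bar h-l\bar S)^2-A_+^2\pmod{2l}.$$

**Proof:** Since $[A-cA]=\bar h-l\bar S$, the anti-invariant part of $[A]$ is $\frac12(\bar h-l\bar S)$. $\square$

If $H_2(X;\mathbb Q)$ has a basis of real $J$-curves, as in Corollary 2.6 of [W], then $A_+=0$. For $X=\mathbb CP^2$ one also has $l=0$, and the corollary is the formula of Rokhlin and Mishachev.

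## 3. The case of the hyperboloid

Let $X=\mathbb CP^1\times\mathbb CP^1$ with the product conjugation, and identify $F$ with $\mathbb R^2/\mathbb Z^2$, with coordinates $(x,y)$. Let $v$ and $e$ be a vertical and a horizontal real line. A curve of *bidegree* $(a,b)$, where $a,b\ge1$, has class $a[v]+b[e]$. An oriented curve is *realized* in this bidegree if it is isotopic to the real part of a nonsingular dividing algebraic curve of bidegree $(a,b)$, with a complex orientation.

Lift an oriented curve $L$ to $\mathbb R^2$. Let $U$ be a locally constant integer function on the complement which increases by $1$ from the right of the curve to its left. It is unique up to a constant. Its *periods* $s,t$ are defined by
$$U(x+1,y)=U(x,y)+s,\qquad U(x,y+1)=U(x,y)+t .$$
Then $l=\gcd(s,t)$. The *level* of an arc of the lifted curve is the mean of the values of $U$ on its two sides.

An *oval* is a contractible component $K$. Its sign $\varepsilon(K)$ is $+1$ if it runs counterclockwise and $-1$ otherwise. Its level $j(K)\in\frac12+\mathbb Z$ depends on the lift, but is well defined modulo $l$. Put
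$$\alpha=\tfrac12(a-|s|),\qquad\beta=\tfrac12(b-|t|),$$
and consider the conditions
$$\alpha,\beta\in\mathbb Z,\qquad\sum_K\varepsilon(K)=0,\qquad\sum_K\varepsilon(K)j(K)\equiv\alpha\beta\pmod l, \tag{3.1}$$
where the sums run over the ovals. The last one is Welschinger's congruence on the hyperboloid ([W], Theorem 3.2), divided by $2$.

### 3.1 From the congruence to an inequality

**Theorem 3.1.** *Let $L$ be the real part, with a complex orientation, of a nonsingular dividing algebraic curve $\Lambda$ of bidegree $(a,b)$. Cut $F$ along generic lines $v,e$ into a square, lift the square to $\mathbb R^2$, and read each level $j(K)$ at any point of $K$ in this square. Then $\alpha,\beta\in\mathbb N$, $\sum\varepsilon(K)=0$, and*
$$\sum_K\varepsilon(K)j(K)-\alpha\beta\ \in\ \mathbb N|s|+\mathbb N|t| .$$
*In particular (3.1) holds, and the number $m$ of ovals satisfies*
$$m\,(a+b-\alpha-\beta-1)\ \ge\ 2\alpha\beta .$$

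**Proof:** Reflections of the two factors change the signs of $s$ and $t$ separately and preserve the products $\varepsilon(K)j(K)$. So assume $s,t\ge0$. Orient $v_{\mathbb R}$ downwards and $e_{\mathbb R}$ to the right, and let $v^+,e^+$ be the corresponding halves. The restriction of $U$ to the square is a chain $\operatorname{ind}$ with boundary $L-sv_{\mathbb R}-te_{\mathbb R}$. We compute $\int\operatorname{ind}^2d\chi$ in two ways.

*In the complex surface.* Apply Lemma 1.1 to $M=\Lambda^+-sv^+-te^+$. Here $A$ is an integral cycle and $c_*=-1$, so
$$2[A]=[A-cA]=(a-s)[v]+(b-t)[e].$$
Thus $\alpha$ and $\beta$ are integers, nonnegative by Bézout's theorem, and $A\circ cA=-2\alpha\beta$. Let $n_v,n_e$ be the numbers of non-real points of $\Lambda^+\cap cv^+$ and $\Lambda^+\cap ce^+$. Each such point counts $-1$, since $c$ reverses the orientation of complex curves. Hence
$$\int\operatorname{ind}^2d\chi=2\alpha\beta+2sn_v+2tn_e. \tag{3.2}$$

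*In the square.* After an isotopy, $L$ meets $v_{\mathbb R}\cup e_{\mathbb R}$ at right angles. Measure angles in full turns. By Gauss–Bonnet, $\chi(B)-r(B)/2$ is the total turning of the sides of $B$, plus $\frac14$ for each non-reversing corner, minus $\frac14$ for each reversing one. So an arc of level $j$ contributes $2j$ times its turning to the integral. A crossing of branches of multiplicities $m_1,m_2$ contributes $m_1m_2/2$.

Let $\theta$ be a continuous determination of the tangent angle along each component of $L$. On an oval, start at the point where $j(K)$ is read. On a noncontractible component the total turning is zero. At a crossing $q$ of $L$ with $v$ or $e$, put $\eta_q=1$ if $L$ goes right or up, and $\eta_q=-1$ otherwise. At $q$ the level read in the square changes by $-\eta_qs$ or $-\eta_qt$ respectively. Summation by parts gives
$$\int\operatorname{ind}^2d\chi=2\sum_K\varepsilon(K)j(K)+\frac{st}2+s\!\sum_{q\in L\cap v}\!\big(2\eta_q\theta_q-\tfrac12\big)+t\!\sum_{q\in L\cap e}\!\big(2\eta_q\theta_q-\tfrac12\big). \tag{3.3}$$

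Lift a component to the plane, and consider two successive crossings with the same line of the grid. They have opposite $\eta$, and their angles differ by $\pm\frac12$ because the arc between them is simple and lies in a half-plane. Together they contribute $0$ or $-2$ to the corresponding sum in (3.3).

All crossings of an oval can be paired in this way. If $st=0$, the same is true of the crossings of a noncontractible component that have a nonzero coefficient in (3.3), because the component is then homotopic to the line concerned.

Suppose $st>0$. A lifted noncontractible component has direction $\pm(t,-s)$ and crosses every grid line an odd number of times. Modulo its period there are $t/l$ vertical lines and $s/l$ horizontal ones. On each line, leave the first crossing unpaired.

We find the angles at these crossings by Hopf's chord argument. The angle of the chord from an earlier point to a later point has a continuous determination extending $\theta$. Its limit, as the earlier point goes to infinity, does not depend on the later point. For the direction $(t,-s)$, normalize this limit to lie in $(-\frac14,0)$.

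All chords ending at the first crossing with a vertical line point to the right, so there $(\eta,\theta)=(1,0)$. For a horizontal line they all point down, so $(\eta,\theta)=(-1,-\frac14)$. The unpaired crossings thus contribute $-st/(2l)$ to (3.3). For the opposite direction the values are $(-1,\frac12)$ and $(1,\frac14)$, and the contribution is $-3st/(2l)$. There are $l+n$ components of the first kind and $n$ of the second, for some $n\ge0$. The total is $-st/2-2ns(t/l)$.

In every case, the last three terms of (3.3) add up to an element of $-2(\mathbb Ns+\mathbb Nt)$. Comparing with (3.2) gives the asserted membership. Adding a constant to $U$ changes neither these terms nor the right side of (3.2), so $\sum\varepsilon(K)=0$.

Finally, along a generic horizontal line $U$ has at most $a$ jumps per period, with sum $s$. At most $a-\alpha$ of them have a given sign. The corresponding number on a vertical line is $b-\beta$. So two levels in the square differ by at most $a+b-\alpha-\beta-1$. Matching the $m/2$ positive ovals with the $m/2$ negative ones gives the bound on $m$. $\square$

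### 3.2 The converse for algebraic curves

Call $L$ *coherent* if it has noncontractible components and they all have the same direction. There are then $l$ of them. An oval is *free* if it neither surrounds nor is surrounded by another oval. The *core* of $L$ is obtained by deleting the free ovals. The *depth* of $L$ is the greatest length of a chain of nested ovals.

We say that $L$ is *$N$-rich* if each component of the complement of its noncontractible components contains at least $N$ free ovals of each sign.

**Theorem 3.2.** *Let $L_0$ be a coherent oriented curve with $t\neq0$. Let $\beta\ge1$ be an integer at least equal to its depth, and put $b=|t|+2\beta$. There is an integer $N$ with the following property. If $L$ is $N$-rich with core $L_0$, then for all sufficiently large $a$ the curve $L$ is realized in bidegree $(a,b)$ if and only if it satisfies (3.1).*

The condition on $\beta$ is necessary, by Bézout's theorem for a vertical line through a deepest oval. The necessity of (3.1) is part of Theorem 3.1. To prove sufficiency we may assume $s\ge0$ and $t>0$.

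#### 3.2.1 Patchworking

A *profile* is a step function $u:\mathbb R\to\mathbb Z$ with jumps $\pm1$, satisfying $u(y+1)=u(y)+t$ and having at most $\beta$ negative jumps per period. It is *full* if it has exactly $\beta$. A sequence of profiles $u_0,\dots,u_a$, with signs $\sigma_1,\dots,\sigma_a$, is *admissible* if

- $\sigma_k(u_k-u_{k-1})$ takes only the values $0$ and $1$;
- $u_k$ is full whenever $\sigma_k\neq\sigma_{k+1}$.

The $k$-th step is *rising* if $\sigma_k=1$ and *falling* otherwise. A rising step with $u_k=u_{k-1}$ is *idle*.

Put $u_{-k}=u_k-(\sigma_1+\dots+\sigma_k)$. Divide the plane into vertical columns, $2a$ per period. Set $U=u_k(y)$ on the $k$-th column for $-a\le k\le a$, and extend $U$ with horizontal period $\sum\sigma_k$. The jump locus of $U$, with its crossings smoothed according to the orientation, is an oriented curve of $F$.

**Lemma 3.3.** *This curve is realized in bidegree $(a,b)$.*

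**Proof:** A jump common to $u_{k-1}$ and $u_k$ has the same sign in both. Moving the jump of $u_k$ slightly to the appropriate side preserves admissibility and the smoothed curve. Doing this for $k=1,2,\dots$, we may assume that consecutive profiles have no common jump.

Choose real binary forms $f_k$ of degree $b$ on the second factor, with simple roots, whose real roots are the jumps of $u_k$. Take consecutive forms coprime. Choose their signs so that $\psi_k=-f_{k-1}/f_k$ is positive exactly where $u_k\ne u_{k-1}$. With $z$ an affine coordinate on the first factor and $\rho>0$ small, consider the curve
$$\sum_{k=0}^a\rho^{k^2}z^kf_k=0 .$$

In the coordinate $z_k=\rho^{2k-1}z$, it converges to the smooth rational curve $R_k=\{z_k=\psi_k\}$ as $\rho\to0$. Between the $k$-th and $(k+1)$-st scales its equation is
$$f_k+z_k^{-1}f_{k-1}+z_{k+1}f_{k+1}+O(\rho^2)=0,\qquad z_k^{-1}z_{k+1}=\rho^2 .$$
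By the implicit function theorem, it has one annular neck there for each root of $f_k$. So the curve is nonsingular, and it is obtained by smoothing the nodes of the chain $R_1\cup\dots\cup R_a$.

In the $k$-th real chart, define
$$U=\begin{cases}u_{k-1}(y)+\sigma_k\mathbf 1_{\{0<\psi_k(y)<z_k\}}&\text{for }z_k>0,\\ u_{-(k-1)}(y)-\sigma_k\mathbf 1_{\{z_k<\psi_k(y)<0\}}&\text{for }z_k<0.\end{cases}$$
On each half-chart this function jumps only across $R_k$, and it jumps by $\sigma_k$ as $z_k$ increases. It tends to $u_{\pm k}$ as $z_k\to\pm\infty$. These functions glue, so the real part is isotopic to the required curve.

The orientation defined by $U$ runs down $R_k$ if $\sigma_k=1$ and up if $\sigma_k=-1$. It is the boundary orientation of the half $R_k^+$ lying over one hemisphere of the second factor, and this hemisphere depends only on $\sigma_k$. At a real node the orientations agree, so the neck joins $R_k^+$ to $R_{k+1}^+$. A non-real node occurs only if $u_k$ is not full. Then $\sigma_k=\sigma_{k+1}$, so again corresponding halves are joined. The $R_k^+$ therefore assemble into a half of the curve. $\square$

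#### 3.2.2 Three blocks

Fix a nondecreasing profile $g$. Its *plateau* $j$ is the interval where $g=j$. A *block* is an admissible sequence from $g$ to $g+\text{const}$ whose first and last steps are rising. It has a *right part* and a *left part*, formed by the columns of positive and of negative index.

We append rising steps $u\mapsto u$ and $u\mapsto u+1$ to each block so that both of its last columns are congruent to $g$ modulo $l$. Blocks can then be concatenated without changing values modulo $l$.

A nondecreasing column meets no oval, and it meets all noncontractible components with the same sign. So a concatenation of blocks gives a coherent curve, each of whose ovals lies in one part of one block. The positive ovals are the outer boundaries of the bounded components of the sets $\{U>r\}$, $r\in\frac12+\mathbb Z$. The negative ovals correspond in the same way to the sets $\{U<r\}$. A component of such a set that meets a nondecreasing column is unbounded.

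The *label* of an outermost oval is the value of $U$ modulo $l$ just outside it. For a coherent curve, it says in which of the $l$ annuli the oval lies. Write $p_j$ and $n_j$ for positive and negative free ovals of label $j$, and $\omega$ for a falling step.

**Block 1.** Let $I$ consist, in each period, of $\beta$ disjoint closed intervals interior to plateaus $j_1,\dots,j_\beta$. Put $w=g+\mathbf 1_I$. For $d\ge1$, take the sequence
$$g,\ w,\ w-1,\ \dots,\ w-d,\ g+1-d,$$
whose $d$ middle steps are falling. Its left part is monotone in $x$, so it has no oval.

In the right part, moving horizontally to the column $w$ never decreases $U$. Continuing to the column $g$ loses $1$, and only over $I$. So the only bounded components of the sets $\{U>r\}$ are the cells of the column $w$ over $I$.

Similarly, moving to the column $w-d$ never increases $U$. Continuing to the last column gains $1$, and only outside $I$. From the lowest cell of a plateau one can first step down to the preceding plateau. So the only bounded components of the sets $\{U<r\}$ are the cells of the column $w-d$ just above the intervals of $I$. The block contributes
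$$\sum_{i=1}^\beta\big(p_{j_i}+n_{j_i+1-d}\big)+d\,\omega. \tag{3.4}$$

**Block 2.** Choose $2\beta$ disjoint closed intervals interior to the plateau $0$. From bottom to top, assign them alternately to $I'$ and $I$, and repeat periodically. Take the sequence
$$g,\ g+\mathbf 1_I,\ g-\mathbf 1_{I'},\ g,$$
whose middle step is falling. The right part gives $\beta(p_0+n_0)$.

The columns of the left part are $g$, $g+\mathbf 1_I-1$, $g-\mathbf 1_{I'}$, $g-1$. Since $U-g\in\{0,-1\}$ there, a bounded component of $\{U>r\}$ or $\{U<r\}$ lies over a single plateau. Over a plateau without intervals, each component reaches an end column or an adjacent plateau. Over the plateau $0$, the alternation of $I$ and $I'$ leaves two isolated cells. One is the lowest cell of the column $g-\mathbf 1_{I'}$, which gives $p_{-1}$. The other is the highest cell of the column $g+\mathbf 1_I-1$, which gives $n_0$. The block contributes
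$$\beta(p_0+n_0)+p_{-1}+n_0+\omega. \tag{3.5}$$

**Block 3.** This block carries the ovals of $L_0$, and it is omitted if there are none. Draw these ovals as rectangles, each nest lying over a plateau with the correct label. Arrange that vertical sides have distinct abscissas, and that the rectangles met by any one vertical line are nested. A vertical line then meets at most $\beta$ rectangles, so it defines a profile. Crossing a vertical side is a step.

At each falling step, add small free positive rectangles ending there and small free negative rectangles starting there, so that both adjacent profiles are full. The other vertical sides of these rectangles are rising steps. Finally, insert three idle steps after each falling step. The right part consists of the ovals of $L_0$ and some free ovals.

The left part has only free ovals. Indeed, along a horizontal line in that part, any two negative jumps of $U$ are separated by at least three positive ones. A segment containing $n\ge2$ negative jumps therefore contains at least $3(n-1)>n$ positive ones. But if one oval surrounded another, a horizontal chord of the outer oval through the inner one would have at least two negative jumps and total change zero.

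Each oval uses a negative jump of some column. So the numbers of steps and of ovals in this block are bounded independently of $t$.

#### 3.2.3 Proof of Theorem 3.2

Let $G$ be the group of formal sums $\sum_{j\in\mathbb Z/l}(x_jp_j+y_jn_j)+r\omega$, where the $x_j,y_j$ are integers with $\sum x_j=\sum y_j$, and $r\in\mathbb Z/l$. Define $\Phi:G\to\mathbb Z/l$ by
$$\Phi(p_i+n_j)=i-j+1,\qquad\Phi(\omega)=-\beta .$$
This is the contribution to $\sum\varepsilon(K)j(K)-\alpha\beta$, when $\alpha$ counts the falling steps.

The elements (3.4) and (3.5) lie in $\ker\Phi$. To see that they generate it, work modulo these elements. Varying one $j_i$ shows that $\pi_d=p_j+n_{j+1-d}$ is independent of $j$. Comparing (3.5) with (3.4) for $d=1$ gives $\pi_0=0$. Regrouping terms gives
$$\pi_d+\pi_1=(p_j+n_{j+1-d})+(p_{j-d}+n_{j-d})=\pi_{d+1}+\pi_0 .$$
Hence $\pi_d=d\pi_1$, $l\pi_1=0$ and $\omega=-\beta\pi_1$. The quotient has order at most $l$, and $\Phi$ is onto. This proves the claim.

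The group $\ker\Phi/l\beta G$ is finite. So each of its elements is represented by a sum of generators with nonnegative coefficients, that is, by a concatenation of Blocks 1 and 2. Fix one such concatenation for each element, containing at least one Block 1. Let $N$ exceed the number of ovals in any of them plus the number of ovals in Block 3.

Let $L$ be $N$-rich with core $L_0$, and suppose that it satisfies (3.1). Form the sum of its free ovals and of $\alpha\omega$, and subtract the free ovals and falling steps of Block 3. The result lies in $\ker\Phi$, because by Theorem 3.1 the curve built from Block 3 alone also satisfies (3.1) modulo $l$.

Now subtract the chosen representative of its class. The remainder lies in $l\beta G$ and has nonnegative coefficients. It is therefore a sum of elements $l\beta(p_i+n_j)$, each of which is supplied by $l$ copies of a Block 1.

We obtain an admissible sequence whose curve has the same oriented nests and free ovals as $L$, with the same labels. It has $\alpha_1\equiv\alpha\pmod l$ falling steps and $\alpha_2$ rising steps, with $\alpha_1,\alpha_2$ bounded independently of $\alpha,s,t$.

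Suppose $\alpha\ge\max(\alpha_1,\alpha_2)$. Increase $d$ by $\alpha-\alpha_1$ in one Block 1, which changes no label. Append idle steps until there are $\alpha+s$ rising steps. The sequence now has length $2\alpha+s=a$. Its curve is coherent with periods $(s,t)$, so it is isotopic to $L$. Lemma 3.3 completes the proof. $\square$

#### 3.2.4 Both degrees large

Let $\Gamma(2)$ be the kernel of $SL_2(\mathbb Z)\to SL_2(\mathbb Z/2)$. It acts on $F$, and it preserves the conditions (3.1) because it preserves $|s|$ and $|t|$ modulo $2l$.

**Corollary 3.4.** *For every oriented curve $L_0$ there is an integer $N$ with the following property. Let $L$ be $N$-rich with core $L_0$, and let $\min(a,b)$ be sufficiently large. Then some image of $L$ under $\Gamma(2)$ is realized in bidegree $(a,b)$ if and only if $L$ is coherent and satisfies (3.1).*

**Proof:** Suppose that a curve with $m$ ovals and $n$ noncontractible components is realized and is not coherent. If $n=0$, then $s=t=0$. Otherwise $l\le n-2$, and Bézout's theorem gives $|s|\le la/n$ and $|t|\le lb/n$. In both cases $\alpha\ge a/n'$ and $\beta\ge b/n'$, where $n'=\max(n,2)$. Theorem 3.1 then gives $\min(a,b)\le mn'^2$. So coherence is necessary in large bidegree, and (3.1) is always necessary.

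Conversely, let $L$ be coherent and satisfy (3.1). Let $\beta_0$ be the maximum of $1$ and the depth of $L_0$. Choose $\beta'\equiv\beta\pmod l$ with $\beta_0\le\beta'<\beta_0+l$, and put $t'=b-2\beta'$. Choose $s'\in\{l,2l\}$ congruent to $s$ modulo $2l$.

The vector $(s'/l,t'/l)$ is primitive and congruent to $(s/l,t/l)$ modulo $2$. So some image of $L$ under $\Gamma(2)$ has periods $(s',t')$. The bounds in §3.2.3 depend on $l$, $\beta'$ and the labelled ovals, but not on the periods. Since $\beta'$ takes finitely many values, Theorem 3.2 applies with one $N$ and one lower bound for $a$. $\square$

## 4. Examples

**Proposition 4.1.** *If a nonsingular dividing curve on the hyperboloid has no ovals, then every real line of one of the two rulings meets it in real points only.*

**Proof:** Theorem 3.1 gives $\alpha\beta=0$, that is, $|s|=a$ or $|t|=b$. $\square$

For instance, four coherently oriented components of class $(1,1)$ satisfy (3.1) in every bidegree $(8p,8q)$, since $l=4$ and $\alpha\equiv\beta\equiv2\pmod4$. But $\alpha\beta\neq0$, so neither this curve nor any of its images under $\Gamma(2)$ is realized there. Thus Theorem 3.1 is strictly stronger than the congruence, and richness cannot be dropped from Corollary 3.4.

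**Proposition 4.2.** *For every $l\ge1$, the modulus $2l$ is optimal for algebraic curves on the hyperboloid. There are two dividing curves with the same bidegree and the same oriented noncontractible components, of divisibility $l$, whose integrals $\int\operatorname{ind}^2d\chi$ differ by exactly $2l$.*

**Proof:** Take for $L_0$ a union of $l$ coherent horizontal circles, with $\lambda$ next to one of them, and take $\beta=1$. Adding two free ovals of opposite signs in the same region increases $\sum\varepsilon(K)j(K)$ by $1$ and the integral by $2$. So there is an $N$-rich curve satisfying (3.1) whenever $l$ divides $\alpha$, and adding $l$ more such pairs preserves (3.1). By Theorem 3.2, both curves are realized in the same bidegree when $\alpha$ is a large multiple of $l$. $\square$
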